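\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{\bf\Large Short proofs for spanning trees and spanning closed walks\\ with small degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a graph $G$, a matching $M$ of $G$, and a function $f$ from $V(G)$ to the positive integers, and write $\omega$ for the number of components. Hasanvand proved that $M$ lies in a spanning tree with degrees at most $f$ whenever $\omega(G\setminus S)<\sum_{v\in S}(f(v)-2)+2+\omega(G[S])$ for every vertex set $S$. He deduced that $M$ lies in a spanning closed walk visiting each vertex $v$ at most $f(v)$ times whenever $\omega(G\setminus S)\le\sum_{v\in S}(f(v)-1)+1$ for every $S$, which settled a conjecture of Jackson and Wormald. We give short proofs of both theorems. The first is obtained by an induction on the number of edges. The second turns out not to need the first, or any other theorem of its kind: passing from a closed walk to a tree, and back by Tutte's $1$-factor theorem, removes a surplus visit at any chosen vertex.
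\end{abstract}

\section{Introduction}

Graphs in this note are finite and loopless, and may have parallel edges. For a graph $G$, we write $d_G(v)$ for the degree of a vertex $v$, $\omega(G)$ for the number of components, and $odd(G)$ for the number of components of odd order. For $S\subseteq V(G)$, the subgraphs induced by $S$ and by its complement are $G[S]$ and $G\setminus S$, and $e_G(S)$ is the number of edges of $G[S]$. A {\bf factor} is a spanning subgraph. Given a factor $F$, deleting from $G$ those edges that meet $S$ and do not belong to $F$ leaves a factor denoted by $G\setminus[S,F]$. A closed walk is an {\bf $f$-walk} if it visits each vertex $v$ at most $f(v)$ times, its start and finish being counted as one visit. We call $G$ {\bf $t$-tough} if no set $S$ has $\omega(G\setminus S)>\max\{1,|S|/t\}$. All functions on $V(G)$ take integer values, and inequalities between them are meant pointwise.

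In 1989 Win~\cite{Win} showed that a connected graph has a spanning tree of maximum degree at most $n$, provided that $\omega(G\setminus S)\le (n-2)|S|+2$ for every $S$. Versions with a prescribed forest were found by Ellingham and Zha (2000)~\cite{EZ} and by Ellingham, Nam, and Voss (2002)~\cite{ENV}. Hasanvand strengthened them as follows. When $F$ is a matching, the degree bound is just $d_T\le f$.

\begin{thm}[{\cite[Theorem 1.6]{H}}]\label{thm:tree}
Let $F$ be a spanning forest of a graph $G$, and let $f$ be a positive function on $V(G)$. Suppose that every $S\subseteq V(G)$ satisfies
\begin{equation}\label{eq:tree}
\omega(G\setminus S)<\sum_{v\in S}(f(v)-2)+2+\omega(G[S]).
\end{equation}
Then $F$ extends to a spanning tree $T$ of $G$ with $d_T\le f+\max\{0,d_F-1\}$.
\end{thm}

Jackson and Wormald (1990)~\cite{JW} conjectured that, for $n\ge2$, toughness $\frac1{n-1}$ forces a spanning closed $n$-walk. Win's theorem gives this for toughness $\frac1{n-2}$ when $n\ge3$, and Ellingham and Zha~\cite{EZ} found closed $2$-walks in $4$-tough graphs. Hasanvand proved the conjecture in the following stronger form.

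\begin{thm}[{\cite[Theorem 6.6]{H}}]\label{thm:walk}
Let $f$ be a positive function on the vertices of a graph $G$. Suppose that every $S\subseteq V(G)$ satisfies
\begin{equation}\label{eq:walk}
\omega(G\setminus S)\le\sum_{v\in S}(f(v)-1)+1.
\end{equation}
Then each matching of $G$, and also each connected factor with degrees at most $f+1$, is traversed by some spanning closed $f$-walk of $G$.
\end{thm}

In~\cite{H}, both results rest on a structure theorem for forests of bounded degree. Its proof, like that of its later generalization in~\cite{H2}, builds a recursive sequence of vertex sets from families of locally modified forests, and then exchanges edges between the levels of this sequence. Theorem~\ref{thm:walk} is reached by combining the resulting tree with a parity factor theorem, which is derived from the work of Cui and Kano~\cite{CK} and of Kano, Katona, and Szab\'o~\cite{KKS}.

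In Sections~\ref{sec:prelim} and~\ref{sec:trees}, we prove Theorem~\ref{thm:tree} by a single induction that needs no levels and no exchanges along cycles. In Section~\ref{sec:walks}, which can be read on its own, we prove Theorem~\ref{thm:walk} with no structure theorem at all. The idea is the following. A spanning closed $k$-walk contains a spanning tree with degrees at most $k+1$, and with one unit to spare at the vertex where the walk starts. Under~\eqref{eq:walk}, as long as $k\ge f$, any spanning tree with degrees at most $k+1$ can be completed to a closed $k$-walk. So each round trip lowers $k$ by one at a vertex of our choice, until $k=f$.

Apart from the existence of Euler tours in connected graphs with even degrees, the only result we quote is Tutte's $1$-factor theorem. It is a special case of the parity factor theorem used in~\cite{H}.

\begin{thm}[\cite{Tutte}]\label{thm:Tutte}
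A graph $B$ has a perfect matching if and only if $odd(B\setminus X)\le|X|$ for every $X\subseteq V(B)$.
\end{thm}

\section{Preliminary result}\label{sec:prelim}

Fix a spanning forest $F$ of $G$ and a nonnegative function $h$ on $V(G)$. An {\bf $h$-extension} is a spanning forest $T$ of $G$ that contains $F$ and has $d_T\le d_F+h$. A vertex at which equality holds is {\bf full} in $T$. Write $A\preceq B$ if each edge of $A$ has its two ends in one component of $B$. For factors, write $A\prec B$ if moreover $\omega(B)<\omega(A)$. An $h$-extension $T$ is {\bf maximal} if no $h$-extension $R$ satisfies $T\prec R$.

For extensions with the fewest components, the next theorem is known from \cite[Theorem 1]{ENV} and \cite[Theorem 2.1]{H}; similar vertex sets occur in~\cite{Win} and in the algorithm of F\"urer and Raghavachari~\cite{FR}. We assume only maximality, because this weaker property survives the deletion step below. The first paragraph of the proof uses the gluing of two forests found in~\cite{H}. Removing a vertex that is always full imitates the usual inductive proof of the Tutte--Berge formula~\cite[Section 24.1]{Sch}.

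\begin{thm}\label{thm:prelim}
For every maximal $h$-extension $T$, there is a set $S$ of vertices, all full in $T$, such that $G\setminus S\preceq T\setminus[S,F]$.
\end{thm}

\begin{proof}
We use induction on $|E(G)|$. If $G\preceq T$, take $S=\emptyset$. Otherwise some edge $xy$ of $G$ joins two components of $T$. Call an $h$-extension {\em similar} to $T$ if its components have the same vertex sets as those of $T$. Suppose that $x$ is not full in some similar extension $T_x$, and that $y$ is not full in some similar extension $T_y$. Take the component of $x$ from $T_x$, take all other components from $T_y$, and add $xy$. This gives an $h$-extension contradicting the maximality of $T$. So we may assume that $x$ is full in every extension similar to $T$.

Obtain $G'$ and $T'$ from $G$ and $T$ by deleting all edges at $x$ that are not in $F$; the edge $xy$ is among them. Put $D=E(T)\setminus E(T')$ and $h'=h-(d_T-d_{T'})$. Then $h'\ge0$, and $T'$ is an $h'$-extension in $G'$. We claim that it is maximal. If not, let $R$ be an $h'$-extension in $G'$ with $T'\prec R$. Add the edges of $D$ to $R$ one by one, skipping any that would close a cycle. The result is an $h$-extension $R^+$ in $G$ with $T\preceq R^+$. By the maximality of $T$, it is similar to $T$, and so has as many edges as $T$. Since $R$ has more edges than $T'$, some edge of $D$ was skipped. Hence $d_{R^+}(x)<d_F(x)+|D|=d_T(x)$, so $x$ is not full in $R^+$, a contradiction.

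Let $S'$ be the set given by induction for $G'$, $h'$, and $T'$, and put $S=S'\cup\{x\}$. All vertices of $S$ are full in $T$. Moreover,
\[
G\setminus S\ \subseteq\ G'\setminus S'\ \preceq\ T'\setminus[S',F]\ =\ T\setminus[S,F].\qedhere
\]
\end{proof}

\section{Spanning trees containing a given forest}\label{sec:trees}

Theorem~\ref{thm:tree} now follows by counting edges, in the manner of~\cite[Section 5]{H}.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $h(v)=f(v)$ if $v$ is isolated in $F$, and $h(v)=f(v)-1$ otherwise. We need a connected $h$-extension. Since $F$ itself is an $h$-extension, we may choose one, $T$, with the fewest components. It is maximal, so Theorem~\ref{thm:prelim} provides a set $S$. Put $A=T-E(F)$, and let $t$ be the number of components of $F$ whose vertices all lie in $S$.

At most $\omega(G\setminus S)$ components of $T\setminus[S,F]$ have a vertex outside $S$, and the others are components of $F$. The vertices of $S$ are full, so exactly $\sum_{v\in S}h(v)-e_A(S)$ edges of $A$ meet $S$. Restoring these edges gives the forest $T$, and each of them merges two components. Therefore
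\begin{equation}\label{eq:count}
\omega(T)\le\omega(G\setminus S)+t+e_A(S)-\sum_{v\in S}h(v).
\end{equation}
Let $i$ be the number of vertices of $S$ that are isolated in $F$. Then $\sum_{v\in S}h(v)=\sum_{v\in S}(f(v)-1)+i$ and $t\le i+e_F(S)$. Also, $T[S]$ is a forest in $G[S]$, so
\begin{equation}\label{eq:forest}
e_A(S)+e_F(S)\le|S|-\omega(G[S]).
\end{equation}
Substituting into~\eqref{eq:count} and using~\eqref{eq:tree}, we obtain
\[
\omega(T)\le\omega(G\setminus S)-\sum_{v\in S}(f(v)-2)-\omega(G[S])<2.\qedhere
\]
\end{proof}

\begin{remark}
The same proof covers the variant in \cite[Theorem 4.2]{H}, where $F$ is any factor, a connected factor containing $F$ is sought, and both~\eqref{eq:tree} and the degree bound are restricted to a set $X\subseteq V(G)$. Replace $F$ by a maximal spanning forest of $F$, and restore its other edges at the end. Outside $X$ put $f=d_G+2$; these vertices are never full, so $S\subseteq X$.

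Likewise, if $h\ge 0$ is arbitrary and all components of $F$ have order at least $c\ge2$, then $t\le e_F(S)/(c-1)$ and $e_A(S)\le\frac12\sum_{v\in S}h(v)$. Now~\eqref{eq:count} and~\eqref{eq:forest} give
\[
\omega(T)\le\omega(G\setminus S)-\sum_{v\in S}\Big(\frac{c}{2c-2}h(v)-\frac1{c-1}\Big)-\frac{\omega(G[S])}{c-1},
\]
which proves \cite[Theorem 1.8]{H}.
\end{remark}

\section{Spanning closed walks}\label{sec:walks}

Nothing from Sections~\ref{sec:prelim} and~\ref{sec:trees} is used here. Theorem~\ref{thm:walk} is trivial for a graph with one vertex, so we assume that $G$ has at least two. The number of visits of a spanning closed walk to a vertex then equals the number of its steps that leave that vertex.

\subsection{From walks to trees and back}

Our first lemma refines \cite[Lemma 2.2(ii)]{JW}. It appears as \cite[Corollary 4.12]{H}, where it is deduced from the structure theorem. We need a direct proof.

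\begin{lem}\label{lem:down}
Let $W$ be a spanning closed $k$-walk of $G$ traversing a matching $M$, and let $r\in V(G)$. Then $G$ has a spanning tree $T$ containing $M$ with $d_T\le k+1$ and $d_T(r)\le k(r)$.
\end{lem}

\begin{proof}
Start $W$ at $r$. For each vertex $v\ne r$, mark the step by which $W$ first enters $v$. The edges of these steps form a spanning tree. Next, for each edge $e$ of $M$ outside this tree in turn, mark one step along $e$, say from $u$ to $v$. Insert $e$ into the current tree, and delete the other edge at $v$ on the cycle so created. The deleted edge is not in $M$, as $M$ is a matching. No degree increases, except that the degree of $u$ may increase by one.

We end with a spanning tree containing $M$. In it, the degree of a vertex $v$ is at most the number of marked steps leaving $v$, plus one for the first entry if $v\ne r$. At most $k(v)$ steps leave $v$, so the bounds follow.
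\end{proof}

The second lemma corrects the parities of a connected factor, as in Christofides' algorithm~\cite{Chr}. It is the second assertion of Theorem~\ref{thm:walk}, obtained in~\cite{H} from parity forests; see also Lu and Kano~\cite{LK}. The standard device of replacing vertices by cliques reduces it to Tutte's theorem.

\begin{lem}\label{lem:up}
Suppose that~\eqref{eq:walk} holds for every $S\subseteq V(G)$, and let $k\ge f$. Then every connected factor $H$ with $d_H\le k+1$ is traversed by a spanning closed $k$-walk of $G$.
\end{lem}

\begin{proof}
For each vertex $v$, take a clique $Q_v$, possibly empty, of order
\[
|Q_v|=2k(v)-d_H(v)\ge f(v)-1.
\]
Form a graph $B$ from these disjoint cliques by joining all of $Q_u$ to all of $Q_v$ whenever $u$ and $v$ are adjacent in $G$. The order of $B$ is even, because the degree sum of $H$ is even. Given $X\subseteq V(B)$, let $S=\{v: Q_v\subseteq X\}$. The graph $B\setminus X$ arises from $G\setminus S$ by replacing vertices with nonempty cliques, so
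\[
odd(B\setminus X)\le\omega(B\setminus X)=\omega(G\setminus S)\le\sum_{v\in S}(f(v)-1)+1\le|X|+1.
\]
As $B$ has even order, $odd(B\setminus X)$ has the parity of $|X|$, and hence is at most $|X|$. By Theorem~\ref{thm:Tutte}, $B$ has a perfect matching.

For each edge of this matching between distinct cliques $Q_u$ and $Q_v$, add to $H$ a new copy of an edge $uv$ of $G$. The degree of $v$ becomes $2k(v)$ minus twice the number of matching edges inside $Q_v$. The new graph is thus connected, with even degrees at most $2k$, and its Euler tour gives the required walk.
\end{proof}

\subsection{The Jackson--Wormald conjecture}

We now play the two lemmas against each other.

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
The assertion on connected factors is Lemma~\ref{lem:up} with $k=f$. Let $M$ be a matching. Taking $S=\emptyset$ in~\eqref{eq:walk} shows that $G$ is connected, so some spanning closed walk traverses $M$. Among all functions $k\ge f$ such that a spanning closed $k$-walk traverses $M$, choose one with the least sum.

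Suppose that $k(r)>f(r)$ for some vertex $r$, and obtain $k'\ge f$ from $k$ by subtracting one at $r$. By Lemma~\ref{lem:down}, $M$ lies in a spanning tree $T$ with $d_T\le k'+1$. By Lemma~\ref{lem:up}, some spanning closed $k'$-walk traverses $T$, and therefore $M$. This contradicts the choice of $k$. Hence $k=f$.
\end{proof}

The conjecture of Jackson and Wormald is the case of a constant function. For it one may take $M$ empty, so that only the tree of first entries is needed in Lemma~\ref{lem:down}.

\begin{cor}[\cite{H}]
For $n\ge2$, a graph that is $\frac1{n-1}$-tough has a spanning closed $n$-walk.
\end{cor}

\begin{proof}
Toughness gives $\omega(G\setminus S)\le(n-1)|S|+1$ for every $S$, which is~\eqref{eq:walk} with $f=n$.
\end{proof}

\end{document}
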